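\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb}
\usepackage[leqno]{amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Claim}[Th]{Claim}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title{The price of preventing manipulation in\\ random matching and roommates problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stable matching mechanisms can be manipulated by the participants. Serial dictatorship cannot be manipulated even by coalitions, but it lets one member of each pair choose and ignores the wishes of the other. We show that, on random instances, every group strategy-proof mechanism has this defect.

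For $n$ agents with uniformly random preferences, the expected number of pairs in which both partners get a choice from their top $\eps$ fraction is $O(\sqrt{\eps}\log(2/\eps))\,n$. The bound assumes no form of efficiency, individual rationality or symmetry. It holds for marriage, roommates and coalition formation problems under arbitrary feasibility constraints. The proof combines a counting argument with the Harris inequality.

It follows that the average rank is linear in $n$. In a random roommates instance, the output has $\Omega(n^2)$ blocking pairs, and it becomes stable only after deleting all but $O(n^{4/5}\log n)$ agents. Without incentive constraints, deleting $n^{1/4+o(1)}$ agents is known to suffice.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A stable matching, as defined by Gale and Shapley~\cite{gs}, treats the two members of a pair alike: the preferences of both matter for whether the pair is formed. Such a matching need not exist in the roommates problem, and even when it does, agents may obtain a better one by lying.

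B\'erczi, Cs\'aji and Kir\'aly~\cite{bck} studied how an instance can be modified to reach a stable outcome, and how agents can steer the outcome through their preference lists. The present paper connects these two questions. We ask how close a mechanism can get to stability, and how good the partners can be, if no coalition is able to manipulate it.

\paragraph{Previous work.}

Tan~\cite{tan} showed how to delete a minimum number of agents from a roommates instance so that a stable matching exists; a simpler proof appears in~\cite{bck}. For uniformly random instances, Pittel~\cite{pittel} proved that $O(n^{1/4+o(1)})$ deletions suffice with high probability, and that the average rank in a stable partition is of order $\sqrt n$. Thus a typical instance is almost solvable, and it allows nearly everyone to get a good partner.

Roth~\cite{roth} proved that no stable mechanism is strategy-proof for both sides. Alcalde and Barber\`a~\cite{ab} replaced stability by Pareto efficiency and individual rationality, and Kojima~\cite{kojima} replaced strategy-proofness by non-bossiness. Each of these theorems rests on a few small instances, so they say little about large or typical markets. Indeed, Immorlica and Mahdian~\cite{im} showed that few agents can gain by lying in random markets with short lists. Ravindranath et al.~\cite{rav} explored the trade-off between incentives and stability experimentally.

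Two lines of work are closest to ours. Root and Ahn~\cite{ra} proved that every group strategy-proof and Pareto efficient roommates mechanism is a sequential dictatorship. Bade and Root~\cite{br} extended this to agents who may stay single, and characterized the gender-neutral two-sided mechanisms with the same properties. Efficiency is essential in these results. For example, one may fix a forest on the agents and return its unique stable matching; this is group strategy-proof, and both members of a pair can have a say. Without assuming efficiency, Kuwahara and Sugano~\cite{ks} recently showed that the worst-case number of blocking pairs in two-sided markets is quadratic. Their bound holds even under weak group strategy-proofness, which only excludes deviations that strictly benefit every deviator. A worst-case bound, however, leaves open that some mechanism, or some lottery over mechanisms, performs well on almost every instance.

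\paragraph{Our results.}

We show that this does not happen for group strategy-proof mechanisms. Suppose that each agent ranks her possible contracts by independent uniform scores from $(0,1)$, smaller being better. Our main result, Theorem~\ref{thm:main}, bounds the expected number of chosen contracts that have score at most $\eps$ for two of their members by $70\sqrt{\eps}\log(2/\eps)\,n$. Hence, for small $\eps$, almost every pair contains an agent who is not served well, just as in a dictatorship. The set of contracts and the range of the mechanism are arbitrary. To our knowledge, no bound of this kind was known without the assumption of efficiency.

We derive three consequences. First, with high probability a quarter of the agents get a partner of linear rank or stay single, both in the marriage and in the roommates problem. Serial dictatorship therefore has the optimal average rank up to a constant factor. Second, the deletion problem of Tan has no useful group strategy-proof solution: in a random roommates instance, almost all agents must be deleted before the output becomes stable. Third, the output has $\Omega(n^2)$ blocking pairs with high probability. This holds for uniformly random roommates instances and for a simple distribution of marriage instances. All of our bounds extend to lotteries over group strategy-proof mechanisms.

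The results do not cover mechanisms that are only individually or weakly group strategy-proof; see Remark~\ref{rem:open}.

\medskip

Section~\ref{sec:prelim} collects the definitions and two known tools. The main theorem is proved in Section~\ref{sec:main}. We apply it to ranks and vertex deletion in Section~\ref{sec:del}, and to blocking pairs in Section~\ref{sec:block}.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Basic notation.}

We write $\log$ for the base $2$ logarithm. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$; in our statements, the convergence is uniform over all mechanisms. We use the Chernoff bound in the following form: a binomial variable with mean $\lambda$ is smaller than $\lambda/2$ with probability at most $e^{-\lambda/8}$.

An event determined by real random variables is \emph{decreasing} if it remains true whenever some of the variables are decreased. We need the following inequality~\cite{harris}.

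\begin{Th}[Harris]\label{thm:harris}
If $\mathcal A$ and $\mathcal B$ are decreasing events determined by finitely many independent real random variables, then $\Pr(\mathcal A\cap\mathcal B)\ge\Pr(\mathcal A)\Pr(\mathcal B)$.
\end{Th}

\paragraph{Contracts and matchings.}

Let $V$ be a set of $n$ \emph{agents} and $E$ be a finite set of \emph{contracts}. Each contract has a nonempty set of agents as its \emph{members}, and different contracts may have the same members. The set of contracts having $v$ as a member is denoted by $E(v)$. A \emph{matching} is a set $\mu$ of contracts, no two of which share a member. We write $\mu(v)$ for the contract of $v$ in $\mu$. If there is none, then $\mu(v)=\emptyset$ and $v$ is \emph{single}.

A \emph{list} of $v$ is a linear order on $E(v)\cup\{\emptyset\}$ in which $\emptyset$ is last. A \emph{profile} $P$ consists of a list $P_v$ for each agent, and $a>^P_v b$ means that $P_v$ ranks $a$ above $b$.

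In the \emph{roommates problem}, the contracts are the edges of $K_n$, and in the \emph{marriage problem}, they are the edges of $K_{n/2,n/2}$. An edge $e=uv$ \emph{blocks} $\mu$ if $e>^P_u\mu(u)$ and $e>^P_v\mu(v)$, and $\mu$ is \emph{stable} if no edge blocks it.

\paragraph{Mechanisms.}

A \emph{mechanism} $F$ assigns a matching $F(P)$ to each profile $P$. Feasibility constraints merely restrict the range of $F$. A mechanism that also accepts incomplete lists can be restricted to complete ones, so our bounds apply to it as well.

The mechanism is \emph{group strategy-proof} if, at every profile, no set of agents can change their lists so that all of them get a weakly better contract and one of them gets a strictly better one. We call an agent $v$ \emph{regular} if the following hold whenever $P$ and $P'$ differ only in the list of $v$:
\begin{itemize}\itemsep0em
\item (strategy-proofness) $F(P')(v)>^P_v F(P)(v)$ does not hold;
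\item (non-bossiness) if $F(P')(v)=F(P)(v)$, then $F(P')=F(P)$.
\end{itemize}
Every agent of a group strategy-proof mechanism is regular. The first condition is immediate. If $v$ could change the contract of some $u$ while keeping her own, then $\{u,v\}$ would have a profitable deviation at $P$ or at $P'$.

The next lemma is a form of the known connection between group strategy-proofness, Maskin monotonicity and preference reversal~\cite{papai,takamiya,eliaz}. We include the proof for completeness.

\begin{Lem}\label{lem:rev}
Let $P$ and $P'$ be profiles that differ only in the lists of regular agents, and let $\mu=F(P)$ and $\nu=F(P')$. If $\mu\ne\nu$, then some agent $v$ satisfies $\mu(v)>^P_v\nu(v)$ and $\nu(v)>^{P'}_v\mu(v)$.
\end{Lem}
\begin{proof}
Suppose that a regular agent with contract $a$ changes her list so that everything above $a$ in the new list was above $a$ in the old one. Call such a change \emph{monotone}. If her new contract were some $b\ne a$, then $b$ would be above $a$ in the new list by strategy-proofness. It would then be above $a$ in the old list too, contradicting strategy-proofness. By non-bossiness, a monotone change therefore leaves the whole matching unchanged.

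Assume that no agent has the stated property. We define a profile $Q$. If $P_v=P'_v$, then let $Q_v=P_v$. Otherwise $v$ is regular; let $a=\mu(v)$ and $b=\nu(v)$. If $a=b$, then let $Q_v$ rank $a$ first, or be arbitrary if $a=\emptyset$. If $a\ne b$, then $b>^P_v a$ or $a>^{P'}_v b$. In the first case, let $Q_v$ rank $b$ first and $a$ second, or $a$ last if $a=\emptyset$. Otherwise, do the same with $a$ and $b$ exchanged.

Changing the lists one at a time, we can reach $Q$ by monotone changes both from $P$ and from $P'$. Hence $\mu=F(Q)=\nu$, a contradiction.
\end{proof}

\paragraph{Random preferences.}

Fix a set $E_0\subseteq E$. Each agent $v$ draws a \emph{score} $t_v(e)$ for each $e\in E_0\cap E(v)$, and all scores are independent and uniform in $(0,1)$. In a \emph{random profile}, the list of each agent is a function of her own scores, and it ranks her contracts in $E_0$ in increasing order of score. The remaining contracts may be placed anywhere. The case $E_0=E$ gives \emph{uniformly random} preferences; the more general form is only needed in Theorem~\ref{thm:marriage}.

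A contract $e\in E_0$ is \emph{$\eps$-mutual} if $t_v(e)\le\eps$ holds for at least two regular members $v$ of $e$.

\section{Mutually preferred contracts}
\label{sec:main}

This section is devoted to the proof of the following theorem. Let $h(\eps)=70\sqrt\eps\log(2/\eps)$.

\begin{Th}\label{thm:main}
Let $F$ be a mechanism, $P$ be a random profile, and $N_\eps$ be the number of $\eps$-mutual contracts in $F(P)$. Then
\[
\E N_\eps\le h(\eps)\,n\qquad\text{for every } 0<\eps\le1 .
\]
Moreover, with probability $1-O(1/n)$, we have $N_\eps\le h(\eps)\,n+O(\log^3n)$ for all $0<\eps\le 1$ simultaneously. The implied constants are absolute.
\end{Th}

The idea is as follows. A given set of $k$ disjoint pairs is $\delta$-mutual with probability $\delta^{2k}$, so a mechanism needs about $\delta^{-2k}$ candidates in order to find one that is. We show that only about $\delta^{-k}$ candidates on the same $2k$ agents can be available. To this end, we draw a random set of contracts and test each candidate in it twice, letting one side of the pairs prefer the drawn contracts in each test. By Lemma~\ref{lem:rev}, at most one candidate passes both tests. The Harris inequality allows the two tests to use the same random set. Counting candidates inside a random set is inspired by the proof of the improved sunflower lemma~\cite{alwz}.

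Scores may have very different orders of magnitude, so we first group them. The \emph{level} of a score $t$ is the integer $i\ge0$ with $2^{-i-1}<t\le2^{-i}$. A higher level thus means a better contract. A uniform score has level $i$ with probability $2^{-i-1}$, and it has level greater than $i$ with the same probability. For integers $0\le r\le i$, let
\[
J(i,r)=\{\,i+r+s(i+1)\mid s=0,1,2,\dots\}.
\]
For a fixed $i$, these sets partition $\{i,i+1,\dots\}$. Distinct elements of $J(i,r)$ differ by at least $i+1$.

Let $M$ and $W$ be disjoint sets of $k$ regular agents each. Let $\cE$ be the set of contracts in $E_0$ that have exactly one member in $M$ and exactly one member in $W$. A \emph{pairing} is a matching of size $k$ contained in $\cE$. A pairing covers $M\cup W$, hence a matching contains at most one pairing.

\begin{Th}\label{thm:key}
Let $0\le r\le i$ and $J=J(i,r)$. With probability at most $2^{(1-i)k}$, the matching $F(P)$ contains a pairing $\mu$ such that $t_m(\mu(m))$ has level $i$ for each $m\in M$, and the level of $t_w(\mu(w))$ belongs to $J$ for each $w\in W$.
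\end{Th}
\begin{proof}
We prove the bound conditionally on the scores of the agents outside $M\cup W$. This fixes their lists, and we call a profile \emph{admissible} if it agrees with these lists.

For $e\in\cE$, denote its members in $M$ and $W$ by $m_e$ and $w_e$. The pairs $(m_e,e)$ and $(w_e,e)$ are the two \emph{arcs} of $e$. A set $A$ of arcs is \emph{harmless} for a pairing $\mu$ if there is an admissible profile $Q$ such that $\mu\subseteq F(Q)$ and $e>^Q_v\mu(v)$ for every $(v,e)\in A$. Subsets of harmless sets are harmless.

\begin{Claim}\label{cl:conflict}
Let $\mu\ne\nu$ be pairings, let $A$ be harmless for $\mu$, and let $B$ be harmless for $\nu$. Then there is a $v\in M\cup W$ such that $\mu(v)\ne\nu(v)$, $(v,\nu(v))\notin A$ and $(v,\mu(v))\notin B$.
\end{Claim}
\begin{proof}
Let $Q$ and $Q'$ be admissible profiles showing that $A$ and $B$ are harmless, respectively. They differ only on $M\cup W$, and $F(Q)\ne F(Q')$ since these matchings contain different pairings. The agent $v$ given by Lemma~\ref{lem:rev} has different lists in $Q$ and $Q'$, so $v\in M\cup W$. Thus $\mu(v)>^Q_v\nu(v)$ and $\nu(v)>^{Q'}_v\mu(v)$, and the claim follows.
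\end{proof}

A \emph{labeled pairing} is a pair $(\mu,j)$, where $\mu$ is a pairing and $j\colon W\to J$. Given $(\mu,j)$, let $X$ be the set of the following arcs of contracts $e\in\cE\setminus\mu$:
\begin{itemize}\itemsep0em
\item the arc $(m_e,e)$ if $t_{m_e}(e)$ has level greater than $i$;
\item the arc $(w_e,e)$ if $t_{w_e}(e)$ has level greater than $j(w_e)$.
\end{itemize}
These arcs are included independently, with probabilities $2^{-i-1}$ and $2^{-j(w_e)-1}$, respectively. Let $f(\mu,j)$ be the probability that $X$ is harmless for $\mu$.

Suppose that $\mu\subseteq F(P)$, each $t_m(\mu(m))$ has level $i$, and each $t_w(\mu(w))$ has level $j(w)$. Then $P$ itself shows that $X$ is harmless for $\mu$. As $X$ is independent of the scores of the contracts in $\mu$, the probability in the theorem is at most
\begin{equation}\label{eq:real}
\sum_{(\mu,j)}f(\mu,j)\prod_{w\in W}2^{-i-1}\,2^{-j(w)-1}
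=2^{(1-i)k}\sum_{(\mu,j)}f(\mu,j)\prod_{w\in W}2^{-j(w)-3}.
\end{equation}
It remains to show that the sum on the right is at most $1$.

For this, we consider an auxiliary experiment. Each $e\in\cE$ independently gets a \emph{label} $\ell(e)$, which equals $a$ with probability $2^{-a-3}$ for each $a\in J$, and equals $-1$ otherwise. The elements of $J$ are at least $i$ and differ by at least $i+1$. Hence, for $a\in J$,
\begin{equation}\label{eq:tails}
\Pr(\ell(e)\ge0)\le2^{-i-2},\qquad
\Pr(\ell(e)\ge a)\le2^{-a-2},\qquad
\Pr(\ell(e)>a)\le2^{-i-a-3}.
\end{equation}
The two tests of a labeled pairing $(\mu,j)$ are the arc sets
\begin{align*}
A(\mu,j)&=\{(w_e,e)\mid e\in\cE\setminus\mu,\ \ell(e)\ge j(w_e)\},\\
B(\mu,j)&=\{(w_e,e)\mid e\in\cE\setminus\mu,\ \ell(e)>j(w_e)\}\cup\{(m_e,e)\mid e\in\cE\setminus\mu,\ \ell(e)\ge0\}.
\end{align*}
We say that $(\mu,j)$ \emph{passes} if $\ell(\mu(w))=j(w)$ for every $w\in W$, and both $A(\mu,j)$ and $B(\mu,j)$ are harmless for $\mu$.

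\begin{Claim}\label{cl:unique}
At most one labeled pairing passes.
\end{Claim}
\begin{proof}
Suppose that two distinct labeled pairings $(\mu,j)$ and $(\nu,j')$ pass. The labels determine $j$ from $\mu$, so $\mu\ne\nu$. Apply Claim~\ref{cl:conflict} to $A=A(\mu,j)$ and $B=B(\nu,j')$, and let $v$ be the resulting agent. Since $\mu(v)\ne\nu(v)$, we have $\mu(v)\notin\nu$ and $\nu(v)\notin\mu$.

If $v\in M$, then $(v,\mu(v))\in B$, because every contract of $\mu$ has a nonnegative label. If $v\in W$, then $\ell(\mu(v))=j(v)$ and $\ell(\nu(v))=j'(v)$. In this case $(v,\nu(v))\in A$ if $j'(v)\ge j(v)$, and $(v,\mu(v))\in B$ if $j(v)>j'(v)$. Each case contradicts the choice of $v$.
\end{proof}

\begin{Claim}\label{cl:pass}
The probability that $(\mu,j)$ passes is at least $f(\mu,j)\prod_{w\in W}2^{-j(w)-3}$.
\end{Claim}
\begin{proof}
The product is the probability that the contracts of $\mu$ get the required labels. The sets $A=A(\mu,j)$ and $B=B(\mu,j)$ depend only on the other labels. So it suffices to show that both are harmless for $\mu$ with probability at least $f(\mu,j)$. Decreasing a label can only remove arcs from $A$ and $B$. Hence Theorem~\ref{thm:harris} gives
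\begin{equation}\label{eq:harris}
\Pr(A\text{ and }B\text{ are harmless})\ge\Pr(A\text{ is harmless})\Pr(B\text{ is harmless}).
\end{equation}

We define two random sets $X'$ and $X''$ of arcs of contracts $e\in\cE\setminus\mu$, making all choices independently. Each of the two sets contains $(w_e,e)$ with probability $2^{-j(w_e)-2}$. The set $X''$ also contains $(m_e,e)$ with probability $2^{-i-1}$, while $X'$ contains no such arc. The arcs of $X'\cup X''$ appear independently, each with probability at most that in $X$. Therefore,
\begin{equation}\label{eq:split}
f(\mu,j)\le\Pr(X'\cup X''\text{ is harmless})\le\Pr(X'\text{ is harmless})\Pr(X''\text{ is harmless}).
\end{equation}

By~\eqref{eq:tails}, the set $A$ contains each arc $(w_e,e)$ independently with probability at most $2^{-j(w_e)-2}$. So $A$ and $X'$ can be coupled with $A\subseteq X'$.

The sets $B$ and $X''$ are both independent across contracts. Of the two arcs of $e$, the set $B$ contains none, only $(m_e,e)$, or both. By~\eqref{eq:tails},
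\begin{align*}
\Pr((m_e,e)\in B)&\le2^{-i-2}\le\Pr((m_e,e)\in X''),\\
\Pr(\text{both arcs of $e$ are in }B)&\le2^{-i-j(w_e)-3}=\Pr(\text{both arcs of $e$ are in }X'').
\end{align*}
So $B$ and $X''$ can be coupled with $B\subseteq X''$.

It follows that the right-hand side of~\eqref{eq:harris} is at least that of~\eqref{eq:split}, which proves the claim.
\end{proof}

By Claims~\ref{cl:unique} and~\ref{cl:pass}, the sum on the right of~\eqref{eq:real} is at most $1$. This completes the proof of the theorem.
\end{proof}

We now sum over the choices of $M$, $W$, $i$ and $r$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Say that $e\in E_0$ has \emph{type} $(i,r)$ if it has distinct regular members $m$ and $w$ such that $t_m(e)$ has level $i$ and the level of $t_w(e)$ belongs to $J(i,r)$. Let $N_{i,r}$ be the number of contracts of type $(i,r)$ in $F(P)$.

Given $k$ such contracts, choose $m$ and $w$ in each of them. This yields sets $M$ and $W$ for which the event of Theorem~\ref{thm:key} holds, and different sets of contracts in $F(P)$ yield different sets $M$. Thus
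\begin{equation}\label{eq:moment}
\E\binom{N_{i,r}}{k}\le\binom nk^2\,2^{(1-i)k}\le\frac{(n^2\,2^{1-i})^k}{(k!)^2}.
\end{equation}
With $x=2n\,2^{(1-i)/2}$, the binomial theorem gives
\begin{equation}\label{eq:exp}
\E\,5^{N_{i,r}}=\sum_{k\ge0}4^k\,\E\binom{N_{i,r}}{k}\le\sum_{k\ge0}\Big(\frac{x^k}{k!}\Big)^2\le e^{2x}\le5^{\,4n2^{-i/2}},
\end{equation}
where the last step uses $4\sqrt2<4\ln5$. By Jensen's inequality, $\E N_{i,r}\le4n2^{-i/2}$.

Let $i_0=\lfloor\log(1/\eps)\rfloor$. A score of at most $\eps$ has level at least $i_0$, so each $\eps$-mutual contract has some type $(i,r)$ with $i\ge i_0$. Hence $N_\eps\le\sum_{i\ge i_0}\sum_{r=0}^iN_{i,r}$. Since $2^{-i_0}<2\eps$ and $i_0+1\le\log(2/\eps)$,
\begin{equation}\label{eq:sum}
\sum_{i\ge i_0}(i+1)\,4n2^{-i/2}\le\frac{4n\,(i_0+1)\,2^{-i_0/2}}{(1-2^{-1/2})^2}\le h(\eps)\,n.
\end{equation}
This proves the first statement.

For the second, consider the $O(\log^2n)$ types with $i\le4\log n$. By~\eqref{eq:exp} and Markov's inequality, each of them satisfies $N_{i,r}\le4n2^{-i/2}+\log n$ with probability at least $1-n^{-2}$. By~\eqref{eq:moment} with $k=1$, the probability that $F(P)$ contains a contract of any other type is at most
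\[
\sum_{i>4\log n}(i+1)\,n^2\,2^{1-i}=O(n^{-2}\log n).
\]
Outside these exceptional events, \eqref{eq:sum} gives the required bound for every $\eps$.
\end{proof}

\begin{Rem}\label{rem:sd}
In \emph{serial dictatorship}, the agents are considered in a fixed order, and each agent who is still single picks her favorite among the other single agents. In a uniformly random roommates instance, the score of the chosen agent for the new edge is uniform and independent of the choice. For a fixed $\eps$, this gives $\E N_\eps=(1/2-o(1))\,\eps n$. So the exponent $1/2$ of $\eps$ in Theorem~\ref{thm:main} cannot be raised above $1$.
\end{Rem}

\begin{Rem}
The theorem is not specific to pairs. If the agents are to be divided into teams of a fixed size, then for small $\eps$ almost every team has at most one member who gives it a score below $\eps$. At the other extreme, if every contract has all agents as members, then we obtain a voting problem. Theorem~\ref{thm:key} with $k=1$ then shows that two given voters both give the winner a score below $\eps$ with probability $O(\eps\log(2/\eps))$, in line with the Gibbard--Satterthwaite theorem~\cite{gibbard,satt}.
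\end{Rem}

\begin{Rem}
Regularity was used only to show that monotone changes preserve the outcome. This is Maskin's necessary condition for Nash implementation~\cite{maskin}, so our bounds hold for every single-valued rule that is Nash implementable. They also hold if the mechanism is drawn from a lottery over group strategy-proof mechanisms, independently of the profile, as we may condition on the draw.
\end{Rem}

\section{Ranks and vertex deletion}
\label{sec:del}

From now on, $F$ is group strategy-proof, so every agent is regular. Given a matching $\mu$, we call an agent $v$ \emph{$\eps$-satisfied} if $\mu(v)\in E_0$ and $t_v(\mu(v))\le\eps$. We fix a constant $\eps_0>0$ with $h(\eps_0)\le1/20$.

\begin{Th}\label{thm:rank}
Consider the roommates or the marriage problem with uniformly random preferences, and let $F$ be group strategy-proof. With high probability, at least $n/4$ agents are not $\eps_0$-satisfied by $F(P)$, and each of them is single or has a partner outside her best $\eps_0n/4$ choices.
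\end{Th}
\begin{proof}
By Theorem~\ref{thm:main}, with high probability $F(P)$ has at most $n/4$ edges that are $\eps_0$-mutual. Then at least $n/2$ agents are not covered by these edges. Each of them is single or lies in a pair with an agent who is not $\eps_0$-satisfied, possibly herself. So at least $n/4$ agents are not $\eps_0$-satisfied.

Every agent has at least $n/2$ neighbors. By the Chernoff bound and a union bound, with high probability every agent has at least $\eps_0n/4$ edges of score at most $\eps_0$. The second statement follows.
\end{proof}

If being single counts as the last rank, then the average rank is $\Omega(n)$. In the roommates problem, this exceeds the average rank in a stable partition~\cite{pittel} by a factor of order $\sqrt n$.

We next turn to vertex deletion. For a matching $\mu$ and $S\subseteq V$, let $\mu[S]$ consist of the edges of $\mu$ with both ends in $S$. We say that $\mu$ is \emph{stable on $S$} if $\mu[S]$ is a stable matching of the instance obtained by deleting the agents outside $S$.

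\begin{Th}\label{thm:deletion}
Consider the roommates problem with uniformly random preferences, and let $F$ be group strategy-proof. With high probability, every set $S$ on which $F(P)$ is stable has size $O(n^{4/5}\log n)$.
\end{Th}
\begin{proof}
Let $\eps=n^{-2/5}$, and let $\Gamma$ be the graph of all $\eps$-mutual edges of $K_n$. Each edge belongs to $\Gamma$ independently with probability $\eps^2$. For $u=\lceil4\eps^{-2}\ln n\rceil+1$, the probability that $\Gamma$ has an independent set of size $u$ is at most
\[
n^u\exp\big(-\eps^2u(u-1)/2\big)\le n^{-u}.
\]
By Theorem~\ref{thm:main}, we also have $N_\eps=O(n^{4/5}\log n)$ with high probability. Assume that this bound holds and that $\Gamma$ has no independent set of size $u$.

Let $\mu=F(P)$ be stable on $S$, and let $U$ be the set of agents in $S$ that are not $\eps$-satisfied by $\mu[S]$. An edge of $\Gamma$ inside $U$ would block $\mu[S]$, so $|U|<u$. Each agent of $S\setminus U$ is either matched to an agent of $U$ or covered by an $\eps$-mutual edge of $\mu$. Therefore $|S|\le2|U|+2N_\eps=O(n^{4/5}\log n)$.
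\end{proof}

In particular, consider a mechanism that deletes some agents, leaving them single, and returns a stable matching of the rest. If it is group strategy-proof, then it typically deletes all but $O(n^{4/5}\log n)$ agents. The optimal algorithms of~\cite{tan,bck} typically delete only $O(n^{1/4+o(1)})$.

\section{Blocking pairs}
\label{sec:block}

Finally, we measure instability by the number of blocking edges.

\begin{Th}\label{thm:roommates}
Consider the roommates problem with uniformly random preferences, and let $F$ be group strategy-proof. With high probability, $F(P)$ has $\Omega(n^2)$ blocking edges.
\end{Th}
\begin{proof}
By Theorem~\ref{thm:rank}, with high probability at least $n/4$ agents are not $\eps_0$-satisfied. Every $\eps_0$-mutual edge between two of them blocks $F(P)$.

For large $n$, a fixed set of at least $n/4$ agents spans at least $\eps_0^2n^2/40$ such edges in expectation. By the Chernoff bound, it spans fewer than $\eps_0^2n^2/80$ with probability $e^{-\Omega(n^2)}$. A union bound over the at most $2^n$ sets completes the proof.
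\end{proof}

The same statement is false for uniformly random marriage instances. If only the men act as dictators, then their expected average rank is $O(\log n)$, so only $O(n\log n)$ edges block in expectation. Adding a second tier of agents removes this possibility.

\begin{Th}\label{thm:marriage}
For $n=6m$, there is a distribution of marriage instances with independent complete lists such that, for every group strategy-proof mechanism $F$, the matching $F(P)$ has $\Omega(n^2)$ blocking edges with high probability.
\end{Th}
\begin{proof}
Each side consists of $m$ \emph{first-tier} and $2m$ \emph{second-tier} agents, and $E_0$ is the set of edges between first-tier agents. The lists are defined as follows.
\begin{itemize}\itemsep0em
\item A first-tier agent starts with her edges in $E_0$ of score at most $\eps_0$, in increasing order of score. The second-tier agents follow in a fixed order. Her remaining edges in $E_0$ come last, again in increasing order of score.
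\item A second-tier agent has a fixed list that ranks all first-tier agents above all second-tier agents.
\end{itemize}
This is a random profile in the sense of Section~\ref{sec:prelim}. As $h(\eps_0)\,n\le3m/10$, Theorem~\ref{thm:main} gives $N_{\eps_0}\le m/2$ with high probability. By the Chernoff bound and a union bound, it also holds with high probability that any $m/4$ or more first-tier men and any $m/4$ or more first-tier women are joined by at least $\eps_0^2m^2/32$ edges that are $\eps_0$-mutual. Assume that both events hold.

Let $Z$ be the set of first-tier agents who are single or are matched by an edge of $E_0$ to which they give a score above $\eps_0$. On each side, at least $m$ second-tier agents have no first-tier partner. Each agent of $Z$ forms a blocking edge with all such agents on the other side. So if $|Z|>m/4$, then more than $m^2/4$ edges block.

Suppose now that $|Z|\le m/4$. An $\eps_0$-satisfied agent is either covered by an $\eps_0$-mutual edge of $F(P)$ or matched to an agent of $Z$. Hence each side has at least $m-m/2-m/4=m/4$ first-tier agents who are not $\eps_0$-satisfied. Every $\eps_0$-mutual edge between these agents blocks $F(P)$, and there are at least $\eps_0^2m^2/32$ such edges.
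\end{proof}

Since the distribution does not depend on the mechanism, every lottery over group strategy-proof mechanisms has $\Omega(n^2)$ blocking edges in expectation on some marriage instance. This does not follow from a worst-case bound for each mechanism separately.

\begin{Rem}\label{rem:open}
Two questions remain open. The first is the correct exponent of $\eps$ in Theorem~\ref{thm:main}, which lies between $1/2$ and $1$ by Remark~\ref{rem:sd}. The second is whether non-bossiness can be dropped for deterministic mechanisms; Kuwahara and Sugano~\cite{ks} ask the corresponding worst-case question. Our proof needs non-bossiness in Lemma~\ref{lem:rev}. However, Theorem~\ref{thm:main} makes no assumption on the agents that are not regular. It therefore shows that, for a small fixed $\eps$, a strategy-proof mechanism that makes almost all agents $\eps$-satisfied must have a bossy member in most of its pairs.
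\end{Rem}

\end{document}
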